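# Curvature flows to prescribed curvature under weak convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expanding flow that Bryan, Ivaki and Scheuer used to solve $F(\kappa)=f(s,x,\nu)$ in the simply connected Riemannian spaceforms and in de Sitter space. Their convergence theorem requires $1/f$ to be strictly convex in the position. For concave or uniformly elliptic $F$ we show that weak convexity along tangent hyperplanes suffices, and the curvature bounds then depend on $f$ only through the $C^1$ norm of $\log f$. Under strict convexity we remove their additional assumptions on $F$ in the sphere and in de Sitter space. An example shows that weak convexity does not suffice for all of their curvature functions.

## 1. Introduction

Let $N$ be the Euclidean space $\mathbb E^{n+1}$, the sphere $\mathbb S^{n+1}$, the hyperbolic space $\mathbb H^{n+1}$ or de Sitter space $\mathbb S^{n,1}$. Write $K$ for its sectional curvature and $\sigma=\pm1$ for its signature. We look for closed, strictly convex, spacelike hypersurfaces with

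$$F(\kappa_1,\dots,\kappa_n)=f(s,x,\nu),\tag{1.1}$$

where $s$ is the support function and $\nu$ the normal. They will be limits of the flow

$$\dot x=\sigma\Big(\frac1F-\frac1f\Big)\nu .\tag{1.2}$$

Bryan, Ivaki and Scheuer [BIS1, Thm. 3.2] proved convergence of (1.2) between two barriers when $F$ is inverse concave, its inverse $F_*$ vanishes on the boundary of the positive cone, and

$$\bar D^2_{xx}(1/f)+(K/f)\,\bar g>0 .\tag{1.3}$$

In the sphere they also require $F$ to be concave. In de Sitter space they require it to be convex and uniformly monotone. The strictness of (1.3) supplies the dominant term in their curvature estimate. It excludes, for example, every function $f(s,\nu)$ in Euclidean space.

The borderline case is traditionally treated with constant rank theorems [CGM, BG, BIS2], which have a quantitative form in [SW]. These start from a smooth convex solution on which the operator is elliptic, so an existence proof needs a separate upper curvature bound. For $F=\sigma_k^{1/k}$ in $\mathbb E^{n+1}$, Guan, Ren and Wang proved such a bound and deduced existence under weak convexity, with a different barrier hypothesis [GRW, Thm. 1.5]. See [GLL] for curvature measures. The recent global estimates [Yan, Yang] also concern $\sigma_k$. Interior estimates with Lipschitz data are available for the scalar curvature; see [Li] and its references. We know of no earlier result that covers the borderline case for general $F$ and $f$. We prove the following; precise statements are in Section 3.

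**Theorem.** *Let $F$ be inverse concave with $F_*$ vanishing on the boundary of the positive cone, and suppose there are barriers. In each of the four spaces the flow (1.2) converges smoothly to a strictly convex solution of (1.1), provided that either (1.3) holds in tangential directions, or its non-strict version holds in tangential directions and $F$ is concave or uniformly elliptic. The last restriction on $F$ cannot be omitted.*

In the borderline case we use neither a constant rank theorem nor a prior upper curvature bound. In the projective model of $N$ we show that the height of one point below the tangent hyperplane at another stays above

$$\delta\int_0^\ell \tau e^{2A\sqrt\tau}\,d\tau ,$$

where $\ell$ is the distance between the points. The factor $e^{2A\sqrt\tau}$ keeps a contact point away from the diagonal. It also produces a gain that beats all error terms once $A$ is large. The equation is differentiated only once.

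The height function, and the way inverse concavity couples the two points, come from the non-collapsing estimate of Andrews and Langford [AL]. Multi-point convexity principles go back to Korevaar [Ko]; see also [ALL]. Building a singular correction into a modulus is a device from [IL, KNV]. The projective model has been used for curvature flows in, for instance, [AW]. The new ingredient is the estimate in Lemma 5.5, which combines these ideas with the modulus above.

## 2. Definitions and notation

**Definition 2.1.** We use the conventions of [BIS1].

(i) For $N=\mathbb E^{n+1},\mathbb S^{n+1},\mathbb H^{n+1},\mathbb S^{n,1}$ we have, in this order, $(K,\sigma)=(0,1),(1,1),(-1,1),(1,-1)$ and $\vartheta=r,\sin r,\sinh r,\cosh r$. We work in an annulus
$$\bar\Omega=[r_-,r_+]\times\mathbb S^n,\qquad \bar g=\sigma\,dr^2+\vartheta^2g_{\mathbb S^n},$$
with $0<r_-<r_+$, and $r_+<\pi/2$ in the sphere.

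(ii) The point $(r,y)$ is identified with $x=(\vartheta y,\vartheta')\in\mathbb R^{n+1}\times\mathbb R$. If $K\ne0$, the last coordinate carries the sign $K\sigma$ in the ambient product $\langle\cdot,\cdot\rangle$. Unit normals lie in $\tilde N=\mathbb S^n,\mathbb S^{n+1},\mathbb S^{n,1},\mathbb H^{n+1}$ respectively.

(iii) Hypersurfaces are smooth spacelike graphs over $\mathbb S^n$. The normal is chosen so that $s=\sigma\bar g(\vartheta\partial_r,\nu)>0$. Then
$$x_{;ij}=-\sigma h_{ij}\nu-Kg_{ij}x,\qquad \nu_{;i}=h_i^kx_{;k}.$$
Strictly convex means $0<\kappa_1\le\dots\le\kappa_n$.

(iv) $\Gamma_+$ is the positive cone, $F^{ii}=\partial F/\partial\kappa_i$, and $F_*(\kappa)=1/F(\kappa_1^{-1},\dots,\kappa_n^{-1})$. We call $F$ *inverse concave* if $F_*$ is concave.

(v) The function $f\in C^\infty(\mathbb R_+\times\bar\Omega\times\tilde N)$ is positive, and $\psi=1/f$.

**Definition 2.2.** Two strictly convex graphs $M_0=\{r=r_0\}$ and $M_1=\{r=r_1\}$ in $\bar\Omega$ are *barriers* if $\sigma(r_1-r_0)\ge0$, $F\le f$ on $M_0$, and $F\ge f$ on $M_1$.

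**Definition 2.3.** We call $\psi$ *tangentially convex* if

$$\bar D^2_{xx}\psi(\xi,\xi)+K\psi\ge0\tag{2.1}$$

at $(s,x,\nu)$ whenever $x\in\bar\Omega$, $\nu\in T_xN$, $\bar g(\nu,\nu)=\sigma$, $s=\sigma\bar g(\vartheta\partial_r,\nu)>0$, and $\xi\in T_xN$ is a unit vector orthogonal to $\nu$. It is *strictly* tangentially convex if (2.1) is always strict.

We next describe the projective model. Put $Y=(\vartheta/\vartheta')y$. This maps $\bar\Omega$ onto a Euclidean annulus $\{R_0\le|Y|\le R_1\}$, and $|Y|$ increases with $\sigma r$. For the image of a hypersurface, let $z$ be the outer Euclidean normal, $u=Y\cdot z$ the support function, $Y^\top=Y-uz$, and $\hat g,\hat h$ the fundamental forms. Set
$$\omega=(\sigma+K|Y|^2)^{-1/2},\qquad\tilde\omega=(\sigma+Ku^2)^{-1/2}.$$
Then $x=\omega(Y,1)$, $\nu=\tilde\omega(z,-K\sigma u)$ and $s=\tilde\omega u$. Differentiation gives
$$g=\omega^2(\hat g-K\omega^2Y^\top\otimes Y^\top),\qquad h=\omega\tilde\omega\,\hat h .$$
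Regarding $\hat h$ as the Euclidean Weingarten map, we conclude that $\hat\kappa_i:=\omega\tilde\omega\kappa_i$ are the eigenvalues of $\gamma\hat h$, where

$$\gamma=\tilde\omega^2I+K\tilde\omega^4\,Y^\top\otimes Y^\top .\tag{2.2}$$

A strictly convex graph in $\bar\Omega$ therefore bounds a Euclidean convex body, and $R_0\le u\le R_1$. The eigenvalues of $\gamma$ are $\tilde\omega^2$ and $\tilde\omega^4/\omega^2$. So $\omega$, $\tilde\omega$, $s$ and $\gamma$ are bounded above and below by positive constants depending only on $\Omega$, and $|\nabla r|$ is bounded.

Let $\mathcal C$ be the compact set of triples $(\tilde\omega u,x(Y),\nu(u,z))$ with $u,|Y|\in[R_0,R_1]$ and $z\in\mathbb S^n$. For these independent variables define
$$\hat\psi(u,Y,z)=\frac{\psi(\tilde\omega u,x(Y),\nu(u,z))}{\omega\tilde\omega}.$$

## 3. Results

### 3.1. Prescribed curvature equations

**Assumption 3.1.** $F\in C^\infty(\Gamma_+)$ is positive, symmetric and $1$-homogeneous, with $F^{ii}>0$ and $F(1,\dots,1)=n$. It is inverse concave, and $F_*$ extends continuously by zero to $\partial\Gamma_+$.

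**Assumption 3.2.** Either $F$ is concave, or it is uniformly elliptic, meaning that all $F^{ii}$ lie between two positive constants on $\Gamma_+$.

Both assumptions hold for the normalized functions $\sigma_k^{1/k}$, for the power means with exponent in $(0,1]$, and for weighted geometric means of these.

**Theorem 3.3.** *Let $F$ satisfy Assumption 3.1 and let $M_0,M_1$ be barriers. Suppose that either*

*(i) $\psi$ is strictly tangentially convex, or*

*(ii) $\psi$ is tangentially convex and $F$ satisfies Assumption 3.2.*

*Then (1.2) has a unique smooth, strictly convex solution starting from $M_0$, defined for all $t\geq0$. It stays between $M_0$ and $M_1$ and converges smoothly to a strictly convex solution of (1.1).*

**Remark 3.4.** Part (i) contains [BIS1, Thm. 3.2]. It also admits non-concave functions in the sphere, and functions such as $\sigma_k^{1/k}$ with $k\ge2$ in de Sitter space.

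In these two spaces, part (ii) applies to every $F$ allowed in [BIS1]. Indeed, a convex $F$ satisfies $\sum_iF^{ii}\le n$, so it is uniformly elliptic if it is uniformly monotone.

The estimate behind part (ii) needs no barriers and no second derivatives of $f$.

**Theorem 3.5.** *Let $F$ satisfy Assumptions 3.1 and 3.2, and let $\psi$ be tangentially convex. Then every strictly convex solution of (1.1) in $\bar\Omega$ satisfies*
$$C^{-1}\le\kappa_i\le C,$$
*where $C$ depends only on $F$, $\Omega$ and $\|\log f\|_{C^1(\mathcal C)}$.*

### 3.2. Generalized $L_p$-Minkowski problems

**Corollary 3.6.** *Let $N=\mathbb E^{n+1}$ and let $F$ satisfy Assumptions 3.1 and 3.2. Suppose that $\psi$ is smooth and positive for $s>0$, $x\ne0$, that $\bar D^2_{xx}\psi\ge0$, and that $\psi$ is homogeneous of degree $d>1$ in $(s,x)$. Then $F=1/\psi$ has exactly one strictly convex solution enclosing the origin.*

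*Proof.* On the sphere of radius $R$ we have $1/F=R/n$, while $\psi$ is comparable to $R^d$. Small and large spheres are therefore barriers, and Theorem 3.3(ii) applies.

Let $M,M'$ be two solutions, and let $\lambda$ be the least number such that $\lambda M'$ encloses $M$. At a contact point, $F(M)\ge F(\lambda M')$. This reads $\lambda^d\le\lambda$, so $\lambda\le1$. Exchanging $M$ and $M'$ gives $M=M'$. ∎

In particular, the prescribed curvature measure problem of [BIS1, Cor. 3.4] is solvable under the weak form of its convexity hypothesis, and $\sigma_k^{1/k}$ may be replaced by any such $F$.

The unweighted $L_p$ problem in $\mathbb H^{n+1}$ is out of reach of [BIS1]; see Remark 3.8(iii) there. With the weight $\cosh r$ it becomes exactly a borderline case.

**Corollary 3.7.** *Let $N=\mathbb H^{n+1}$, let $F$ satisfy Assumptions 3.1 and 3.2, and let $q>2$. For every positive, bounded $\varphi\in C^\infty(\mathbb S^{n,1})$ there is a strictly convex solution of*
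$$\cosh r\;F=s^{1-q}\varphi(\nu).$$

*Proof.* Since $\bar D^2\cosh r=\cosh r\,\bar g$, equality holds in (2.1). On geodesic spheres about the origin,
$$F/f=n\cosh^2r\,\sinh^{q-2}r/\varphi .$$
This tends to $0$ as $r\to0$ and to $\infty$ as $r\to\infty$, so barriers exist. ∎

### 3.3. A counterexample

The function $F=\sqrt n\,|\kappa|$ satisfies Assumption 3.1 and is covered by [BIS1, Thm. 3.2] in Euclidean space. It violates Assumption 3.2.

**Theorem 3.8.** *Let $n\ge2$, $N=\mathbb E^{n+1}$ and $F=\sqrt n\,|\kappa|$. There is a function $\psi$ as in Corollary 3.6, with $d=2$, such that $F=1/\psi$ has no strictly convex solution enclosing the origin.*

Barriers exist for this $\psi$, so Assumption 3.2 cannot be dropped from Theorem 3.3(ii).

## 4. Evolution equations

Put
$$G=\frac1F,\qquad S=G-\psi,\qquad a^{ij}=\frac{F^{ij}}{F^2},\qquad P=a^{ij}g_{ij},\qquad P_*=a^{ij}h_{ik}h^k_j .$$
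Note that $a^{ij}h_{ij}=G$. Let $b_k=\vartheta\psi_sr_{;k}+\psi_\nu(x_{;k})$. This is a bounded field, and $\psi_{;i}=\psi_x(x_{;i})+h_i^kb_k$. The linearized operator is
$$\mathcal L=\partial_t-a^{ij}\nabla_i\nabla_j-b^k\nabla_k .$$

For a small $\varepsilon_0=\varepsilon_0(\Omega)>0$ we use the positive function
$$V=\vartheta'-\varepsilon_0K\quad(K\neq0),\qquad V=1-\varepsilon_0r^2\quad(K=0).$$

**Lemma 4.1.** *Along a strictly convex solution of (1.2) in $\bar\Omega$,*
$$\mathcal LS=(\sigma P_*+KP+O(1))\,S,\tag{4.1}$$
$$\mathcal Ls=\sigma P_*s+O(1),\qquad \mathcal LV\ge(KV+\varepsilon_0)P-C(1+G).\tag{4.2}$$
*The constants depend only on $\Omega$ and $\|\log f\|_{C^1(\mathcal C)}$. If $F\le f$, then in an orthonormal principal frame $(e_i)$,*
$$\mathcal Lh^1_1=(\sigma P_*-KP)\kappa_1-G^{kl,pq}h_{kl;1}h_{pq;1}+\bar D^2_{xx}\psi(e_1,e_1)+K\psi+O(\kappa_1),\tag{4.3}$$
*where the last constant also depends on the second derivatives of $f$.*

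*Proof.* We use the following standard identities; see [Ge, Ch. 2] and [BIS1, §4].
$$\dot\nu=-\nabla S-KSx,\qquad \dot h^j_i=-{S_{;i}}^j-\sigma Sh_i^kh_k^j-KS\delta^j_i,\qquad \dot s=\sigma\vartheta'S-\vartheta r^{;k}S_{;k},$$
$$s_{;i}=\vartheta r_{;k}h^k_i,\qquad s_{;ij}=\sigma\vartheta'h_{ij}-\sigma s\,h_{ik}h^k_j+\vartheta r^{;k}h_{ij;k},$$
$$a^{kl}h_{kl;ij}=a^{kl}h_{ij;kl}+\sigma(P_*h_{ij}-Gh_{ik}h^k_j)+K(Gg_{ij}-Ph_{ij}).$$

They give $\dot G=a^{ij}S_{;ij}+(\sigma P_*+KP)S$ and $\dot\psi=-b^kS_{;k}+O(1)S$, which is (4.1). They also give
$$\mathcal Ls=\sigma P_*s-\sigma\vartheta'\psi+\vartheta\psi_x(\nabla r).$$

For $V$, observe that
$$(\partial_t-a^{ij}\nabla_i\nabla_j)x=\sigma(S+G)\nu+KPx .$$
If $K\ne0$, take the last coordinate. If $K=0$, deduce $\mathcal L|x|^2=-2P+O(1+G)$.

Finally,
$$\dot h^1_1-a^{kl}h_{11;kl}=(\sigma P_*-KP)\kappa_1-\sigma(2G-\psi)\kappa_1^2+K\psi+\psi_{;11}-G^{kl,pq}h_{kl;1}h_{pq;1},$$
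and
$$\psi_{;11}=\bar D^2_{xx}\psi(e_1,e_1)+b^kh_{11;k}+O(\kappa_1+\kappa_1^2).$$
Since $n\kappa_1\le F\le f$, both $\kappa_1$ and $G\kappa_1$ are bounded, and (4.3) follows. ∎

**Lemma 4.2.** *In the projective model, (1.2) is equivalent up to reparametrization to*
$$\dot Y=\hat S z,\qquad \hat S=\hat G-\hat\psi(u,Y,z),\qquad\hat G=1/F(\gamma\hat h).\tag{4.4}$$
*If $\psi$ is tangentially convex, then $\hat\psi(u,\cdot,z)$ is convex on the disc $\{Y\cdot z=u,\ |Y|\le R_1\}$ for all $u\in[R_0,R_1]$ and $z\in\mathbb S^n$.*

*Proof.* We have $S=\langle\dot x,\nu\rangle=\omega\tilde\omega\,\dot Y\cdot z$, which gives (4.4).

The disc lies in the annulus and corresponds to a totally geodesic hypersurface of $N$, along which $s$, $\nu$ and $\tilde\omega$ are constant. A unit speed geodesic in it satisfies $x''=-Kx$. Hence $\omega''=-K\omega$ and $(\omega^2Y')'=0$. Thus $\omega^2\frac d{d\tau}$ is differentiation along a straight line at constant speed, and
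$$\Big(\omega^2\frac{d}{d\tau}\Big)^2\frac\psi\omega=\omega^3(\psi''+K\psi)\ge0.\qquad∎$$

## 5. Proofs of Theorems

We first collect the properties of $F$ that will be used.

**Lemma 5.1.** *Under Assumption 3.1:*

*(a) If $\kappa_i\le\kappa_j$, then $F^{ii}\kappa_i^2\le F^{jj}\kappa_j^2$.*

*(b) $F(1,\dots,1,t)\to\infty$ as $t\to\infty$. Hence a bound for $F/\kappa_1$ implies one for $\kappa_n/\kappa_1$.*

*If Assumption 3.2 also holds, there is $c_F>0$ such that:*

*(c) $\sum_iF^{ii}\ge c_F$, and $F^{ii}\ge c_FF^{jj}$ whenever $\kappa_i\le\kappa_j$.*

*(d) For every $\Lambda\ge1$ there is $\varepsilon>0$ such that $F^{mm}\ge c_F$ whenever $\kappa_m\le\Lambda\kappa_1$ and $\kappa_m\le\varepsilon F$.*

It is essential that $c_F$ does not depend on $\Lambda$.

*Proof.* The derivatives of $F_*$ at $(1/\kappa_i)$ are $F^{ii}\kappa_i^2/F^2$. So (a) follows from the concavity and symmetry of $F_*$. Part (b) follows from $F_*|_{\partial\Gamma_+}=0$.

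Parts (c) and (d) are clear for uniformly elliptic $F$. Let $F$ be concave. Then $F^{11}\ge\dots\ge F^{nn}$, and
$$F(\kappa')\le\sum_iF^{ii}(\kappa)\kappa_i'\qquad\text{for all }\kappa'\in\Gamma_+ .\tag{5.1}$$
This proves (c).

For (d), let $F_m=\lim_{\tau\to0}F(\tau,\dots,\tau,1,\dots,1)$, with $m-1$ entries equal to $\tau$. By (5.1), $nF^{mm}\ge F_m$. This settles every index $m$ with $F_m>0$.

Suppose $F_m=0$. Normalize $F(\kappa)=1$ and assume $F^{mm}\le1$. By (a), $F^{11}\le\Lambda^2$, and so (5.1) gives
$$F(1,\dots,1,t)\le n\Lambda^2+tF^{nn}.$$
Choose $t=t(\Lambda)$ such that the left side is at least $n\Lambda^2+1$. Then $F^{nn}\ge1/t$, and hence $\kappa_n\le t$. It follows that
$$1\le F(\varepsilon,\dots,\varepsilon,t,\dots,t),$$
with $m-1$ entries equal to $\varepsilon$. The right side tends to $tF_m=0$ as $\varepsilon\to0$. So $F^{mm}>1$ if $\varepsilon$ is small. ∎

**Lemma 5.2.** *The flow starting from $M_0$ has a unique strictly convex solution on a maximal time interval. It satisfies $F\le f$ and stays between $M_0$ and $M_1$.*

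*Proof.* As a function of $z\in\mathbb S^n$, the support function solves
$$\partial_tu=F_*\big(\gamma^{-1/2}(\nabla^2u+uI)\gamma^{-1/2}\big)-\hat\psi(u,Y,z),\qquad Y=\nabla u+uz .\tag{5.2}$$
This equation is parabolic on strictly convex hypersurfaces. Extend $f$ smoothly to a slightly larger annulus and apply short-time existence.

By (4.1), $S\ge0$ is preserved, so $u$ is nondecreasing. The support function of $M_1$ is a stationary supersolution of (5.2). By the comparison principle the flow stays between the barriers, and hence in $\bar\Omega$. ∎

In the next two lemmas we write $|\zeta|_a^2=a^{ij}\zeta_i\zeta_j$, $\alpha=\nabla\log V$ and $\beta=\nabla\log s$. In a principal frame $|\alpha_i|\le C$ and $|\beta_i|\le C\kappa_i$, so
$$|a^{ij}\alpha_i\beta_j|\le CG.\tag{5.3}$$
Also $G\ge\psi\ge c$, so (4.2) gives
$$\mathcal L\log s=\sigma P_*+|\beta|^2_a+O(1),\qquad\mathcal L\log V\ge(K+c)P+|\alpha|_a^2-CG.\tag{5.4}$$

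### 5.1. The lower curvature bound under strict convexity

We use [BCD, Lem. 5], whose proof applies to any smooth symmetric $2$-tensor. Suppose a smooth function $\phi\le\kappa_1$ touches $\kappa_1$ at a point where $\kappa_1$ has multiplicity $m$. Then, in a principal frame at that point,
$$h_{kl;i}=\phi_{;i}\delta_{kl}\quad(k,l\le m),\qquad\phi_{;ii}\le h_{11;ii}-2\sum_{l>m}\frac{h_{1l;i}^2}{\kappa_l-\kappa_1}.\tag{5.5}$$

**Lemma 5.3.** *In case (i) of Theorem 3.3, $\kappa_1\ge c>0$ along the flow.*

*Proof.* Let $\delta$ be the minimum of $\kappa_1V/s$ over a time interval $[0,t_1]$. We may assume it is attained at a positive time. Apply (5.5) there with $\phi=\delta s/V$, and note that $\dot\phi\ge\dot h^1_1$. By (4.3) and strict convexity,
$$\mathcal L\phi\ge c+(\sigma P_*-KP-C)\kappa_1+\mathcal Q,$$
where, with $X_{il}=h_{il;1}=h_{1l;i}$,
$$\mathcal Q=-\sum_{i,l}\frac{\partial^2G}{\partial\kappa_i\partial\kappa_l}X_{ii}X_{ll}+\sum_{i\ne l}\frac{a^{ii}-a^{ll}}{\kappa_i-\kappa_l}X_{il}^2+2\sum_i\sum_{l>m}\frac{a^{ii}X_{il}^2}{\kappa_l-\kappa_1}.$$
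Here we used the formula for the second derivative of a curvature function [An], with difference quotients read as limits.

By inverse concavity, the first sum is at least $-2\sum_ia^{ii}X_{ii}^2/\kappa_i$. We now go through the pairs of indices.

- By (5.5) and the Codazzi equations, $X_{11}=\phi_{;1}$, and $X_{il}=0$ whenever $1<i\le m$.
- The pair $\{1,l\}$ with $l>m$ contributes $2a^{ll}X_{1l}^2/(\kappa_l-\kappa_1)\ge0$.
- The diagonal terms with $i>m$ are absorbed by the last sum.
- The pairs $i\ne l$ with $i,l>m$ contribute nonnegatively, because Lemma 5.1(a) gives
$$\frac{a^{ii}-a^{ll}}{\kappa_i-\kappa_l}+\frac{a^{ii}}{\kappa_l}+\frac{a^{ll}}{\kappa_i}=\frac{a^{ii}\kappa_i^2-a^{ll}\kappa_l^2}{\kappa_i\kappa_l(\kappa_i-\kappa_l)}\ge0 .$$

Thus $\mathcal Q\ge-2a^{11}\phi_{;1}^2/\kappa_1$, and
$$\mathcal L\log\phi\ge\frac c{\kappa_1}+\sigma P_*-KP-C+|\beta-\alpha|_a^2-2a^{11}(\beta_1-\alpha_1)^2 .$$
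Comparing with (5.4) yields
$$CG\ge\frac c{\kappa_1}+cP+2|\alpha|_a^2-2a^{ij}\alpha_i\beta_j-2a^{11}(\beta_1-\alpha_1)^2 .$$
Since $\kappa_1$ is bounded, $a^{11}(\beta_1-\alpha_1)^2\le|\alpha|_a^2+CG$. Together with (5.3) this gives
$$\kappa_1^{-1}+P\le CG .$$
In particular $F/\kappa_1\le C$, so $\kappa_n\le C\kappa_1$ by Lemma 5.1(b). Then $CG\ge P\ge G/\kappa_n\ge cG/\kappa_1$. Hence $\kappa_1\ge c$ at this point, and $\delta\ge c$. ∎

### 5.2. The lower curvature bound under weak convexity

We first bound the speed by a variant of Tso's argument [Ts].

**Lemma 5.4.** *In case (ii) of Theorem 3.3, $F\ge c>0$ along the flow.*

*Proof.* Suppose $S/(sV)$ attains a positive maximum over $[0,t_1]$ at a positive time. There $\nabla\log S=\alpha+\beta$. By (4.1), (5.3) and (5.4),
$$0\le\mathcal L\log\frac S{sV}\le-cP+CG+2a^{ij}\alpha_i\beta_j\le-cP+CG .$$
Lemma 5.1(c) gives $P=G^2\sum_iF^{ii}\ge c_FG^2$. So $G$ is bounded at this point, and hence everywhere. ∎

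The main estimate takes place in the projective model. For $A\ge1$ put
$$\chi(\ell)=\int_0^\ell\tau e^{2A\sqrt\tau}\,d\tau=\tfrac12\ell^2+\tfrac45A\ell^{5/2}+O(\ell^3).$$
For points $p\neq q$ of $M_t$ write
$$w=Y_p-Y_q,\qquad \ell=|w|,\qquad E=w\cdot z_p>0 .$$

**Lemma 5.5.** *Let $F$ satisfy Assumptions 3.1 and 3.2, and let $\psi$ be tangentially convex. Let $M_t\subset\bar\Omega$, $0\le t\le t_1$, be a strictly convex solution of (1.2) with $0<c_0\le F\le f$. Set*
$$\delta=\inf\{E/\chi(\ell)\colon p\ne q,\ 0\le t\le t_1\}.$$
*This infimum is attained, and it is smaller than all Euclidean principal curvatures of the $M_t$.*

*Moreover, there are $A\ge1$ and $\delta_0>0$, depending only on $F$, $\Omega$, $c_0$ and $\|\log f\|_{C^1(\mathcal C)}$, such that $\delta\ge\delta_0$ if the infimum is attained at a positive time.*

*Proof.* Let $\mu$ be the least Euclidean principal curvature over $[0,t_1]$. Taylor expansion gives $\liminf_{\ell\to0}E/\chi\ge\mu$. Along a principal direction realizing $\mu$ we have $E=\frac12\mu\ell^2+O(\ell^3)$. Because of the term $\ell^{5/2}$ in $\chi$, the quotient $E/\chi$ is less than $\mu$ there for small $\ell$. This proves the first assertion.

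Now suppose that $Z=E-\delta\chi(\ell)\ge0$ vanishes at $(p,q,t)$ with $p\ne q$ and $t>0$. Put
$$k=\frac{\delta\chi'(\ell)}\ell=\delta e^{2A\sqrt\ell},\qquad J=A\sqrt\ell,\qquad\hat w=\frac w\ell .$$
Then $\ell\le\ell_0:=2R_1$ and $E\le k\ell^2/2$.

Below, $c$, $C$ and the constants in $O(\cdot)$ are independent of $A$ and $\delta$. We fix $A$ first and then assume that $\delta$ is small in terms of $A$. In particular, we may assume $k\ell_0\le\frac12$ and $k\sqrt{1+J}\le1$. We will reach a contradiction.

**Step 1. Conditions at the contact point.** The Hessian of $w\mapsto\delta\chi(|w|)$ is the quadratic form
$$|\zeta|_Q^2=k\big(|\zeta|^2+J(\zeta\cdot\hat w)^2\big),\qquad\zeta\in\mathbb R^{n+1}.$$
Let $T_p,T_q$ be the tangent spaces, and let $X=w-Ez_p\in T_p$. Then $|X|\ge\ell/2$, and $e=X/|X|$ satisfies $|e-\hat w|\le Ck\ell$. Unmarked quantities are evaluated at $p$.

The first derivatives of $Z$ in $p$ and $q$ vanish. This gives
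$$\hat he=ke,\qquad z_p-kw=\lambda z_q\tag{5.6}$$
for some $\lambda\in\mathbb R$. Put $B=\lambda\hat h_q$. Differentiate $Z$ twice along Euclidean geodesics of $M_t$ with velocities $\xi\in T_p$ and $\eta\in T_q$. By the Codazzi equations,
$$0\le(\nabla_X\hat h)(\xi,\xi)+(1+kE)\,\hat h\xi\cdot\xi-E|\hat h\xi|^2-2\hat h\xi\cdot\eta+B\eta\cdot\eta-|\xi-\eta|_Q^2 .\tag{5.7}$$
Taking $\xi=0$ shows that
$$B\eta\cdot\eta\ge|\eta|_Q^2\ge k|\eta|^2\qquad\text{for all }\eta\in T_q.\tag{5.8}$$
In particular $\lambda>0$. Then (5.6) and $u_q-u_p=Y_q\cdot(z_q-z_p)-E$ imply
$$|\lambda-1|+|z_q-z_p|+|u_q-u_p|\le Ck\ell .\tag{5.9}$$
Finally, $\dot z=-\nabla\hat S$, and $\hat S$ is bounded because $F\ge c_0$. Hence
$$0\ge\partial_tZ=(1-kE)\hat S_p-\lambda\hat S_q-\nabla_X\hat S\ge\hat S_p-\hat S_q-\nabla_X\hat S-Ck\ell .\tag{5.10}$$

**Step 2. The prescribed function.** We claim that
$$\hat\psi_q-\hat\psi_p+\nabla_X\hat\psi\ge-Ck\ell .\tag{5.11}$$
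The disc $\mathcal D=\{Y\cdot z_p=u_p,\ |Y|\le R_1\}$ has radius $\varrho=(R_1^2-u_p^2)^{1/2}$. Let $\varrho'$ be the distance from $Y_q$ to the line $\mathbb Rz_p$. Then
$$\varrho'^2\le R_1^2-(u_p-E)^2\le\varrho^2+2R_1E,\qquad\varrho+\varrho'\ge|X|\ge\ell/2 .$$
So $\varrho'-\varrho\le Ck\ell$, and there is $Y'\in\mathcal D$ with $|Y'-Y_q|\le Ck\ell$. By (5.9) and Lemma 4.2,
$$\hat\psi_q\ge\hat\psi(u_p,Y',z_p)-Ck\ell\ge\hat\psi_p-D_Y\hat\psi(X)-Ck\ell .$$
Moreover $\nabla_Xz=kX$ and $\nabla_Xu=kY\cdot X$ are $O(k\ell)$. Thus $\nabla_X\hat\psi=D_Y\hat\psi(X)+O(k\ell)$, which proves (5.11).

**Step 3. The curvature function.** Choose a basis $(e_i)$ of $T_p$ with $\gamma\hat he_i=\hat\kappa_ie_i$ and $e_i\cdot\gamma^{-1}e_j=\delta_{ij}$. Put
$$\theta_i=\gamma^{-1}e_i,\qquad a_i=F^{ii}(\hat\kappa)/F(\hat\kappa)^2 .$$
The lengths of $e_i$ and $\theta_i$ lie between $c$ and $C$. We have $\hat he_i=\hat\kappa_i\theta_i$ and $\sum_ia_i\hat\kappa_i=\hat G_p$. By (5.6),
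$$\hat\kappa_i\,\theta_i\cdot e=k\,e_i\cdot e .\tag{5.12}$$
Differentiating $\hat G$ gives
$$-\nabla_X\hat G=\sum_ia_i(\nabla_X\hat h)(e_i,e_i)+\sum_ia_i\hat\kappa_i(\nabla_X\gamma)\theta_i\cdot\theta_i .$$
From (2.2) and $\nabla_XY^\top=X-u\hat hX$ we get
$$\nabla_X\gamma=K\tilde\omega^4(X\otimes Y^\top+Y^\top\otimes X)+O(k\ell).$$
By (5.12), the second sum is therefore bounded in absolute value by $Ck\ell(1+\sum_ia_i|e_i\cdot e|)$.

Insert (5.11) into (5.10), and use (5.7) with $\xi=e_i$. For arbitrary $\eta_i\in T_q$ we obtain
$$\sum_ia_i\Big(2\hat he_i\cdot\eta_i-B\eta_i\cdot\eta_i+|e_i-\eta_i|_Q^2\Big)\le\hat G_q+Ck\ell\Big(1+\sum_ia_i|e_i\cdot e|\Big).\tag{5.13}$$

To choose the $\eta_i$, let $U=\{w,z_p\}^\perp$. This space is $T_p\cap e^\perp$, and by (5.6) it is also contained in $T_q$. For $\zeta\in U$ we have $Y_p\cdot\zeta=Y_q\cdot\zeta$. So (2.2) and (5.9) show that the scalar products $\gamma_p$ and $\gamma_q$ agree on $U$ up to a factor $1+O(k\ell)$.

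Let $n_p\in T_p$ and $n_q\in T_q$ be unit normals of $U$ with respect to $\gamma_p$ and $\gamma_q$. Since $|\gamma_p-\gamma_q|+|z_p-z_q|\le C\ell$, their signs can be chosen so that $|n_p-n_q|\le C\ell$. Define $L\colon T_p\to T_q$ by $L|_U=\mathrm{id}$ and $Ln_p=n_q$. Then, for $\zeta\in T_p$,
$$L\zeta=\zeta+(\zeta\cdot e)(Le-e),\qquad|Le-e|\le C\ell,\qquad\gamma_p\zeta\cdot\zeta\le(1+Ck\ell)\,\gamma_qL\zeta\cdot L\zeta .\tag{5.14}$$
We take
$$\eta_i=B^{-1}L\hat he_i .$$

Consider the matrix $H_{ij}=\hat h_q^{-1}L\theta_i\cdot L\theta_j$. The $\theta_i$ are $\gamma_p$-orthonormal. By (5.14) and the min-max principle, the ordered eigenvalues of $H$ are at least $1-Ck\ell$ times those of $(\gamma_q\hat h_q)^{-1}$.

The function $F_*$ is symmetric, concave and $1$-homogeneous, and its derivatives at $(1/\hat\kappa_i)$ are $a_i\hat\kappa_i^2$. Hence
$$(1-Ck\ell)\hat G_q\le F_*(H)\le F_*(H_{11},\dots,H_{nn})\le\sum_ia_i\hat\kappa_i^2H_{ii}=\lambda\sum_ia_iB\eta_i\cdot\eta_i .$$
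By (5.6) and (5.14) we also have
$$\hat he_i\cdot\eta_i=B\eta_i\cdot\eta_i-k(e_i\cdot e)\,(Le-e)\cdot\eta_i .$$
So $\hat G_q$ cancels in (5.13), and
$$\sum_ia_i|e_i-\eta_i|_Q^2\le Ck\ell\Big(1+\sum_ia_i|e_i\cdot e|\,(1+|\eta_i|)\Big).$$
Now use $|\eta_i|\le C+|e_i-\eta_i|$, Young's inequality and $\ell\le\ell_0$. We arrive at
$$\sum_ia_i|e_i-\eta_i|_Q^2\le Ck\ell\Big(1+\sum_ia_i|e_i\cdot e|\Big).\tag{5.15}$$

**Step 4. The error terms.** Write $e=\sum_i\alpha_ie_i$, where now $\alpha_i=\theta_i\cdot e$. By (5.12),
$$|\alpha_i|\le C\min(1,k/\hat\kappa_i),\qquad|e_i\cdot e|\le C\min(1,\hat\kappa_i/k).\tag{5.16}$$
Since $\sum_i\alpha_i\,e_i\cdot e=1$, there is an index $m$ with
$$ck\le\hat\kappa_m\le Ck .$$

Let $\varepsilon_1>0$ be small and independent of $A$. If $\hat\kappa_i\le\varepsilon_1k$, then $|\eta_i|\le C\varepsilon_1$ by (5.8). Thus $|e_i-\eta_i|^2_Q\ge ck$, while $|e_i\cdot e|\le C\varepsilon_1$. These terms on the right of (5.15) are absorbed by half of the left side.

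If $\hat\kappa_i>\varepsilon_1k$, then $a_i\le Ca_m$. This follows from Lemma 5.1(a) when $\hat\kappa_i\le\hat\kappa_m$, and from Lemma 5.1(c) otherwise. Therefore
$$\sum_ia_i|e_i-\eta_i|_Q^2\le Ck\ell\,(1+a_m).\tag{5.17}$$

**Step 5. The gain.** Let $\eta=\sum_i\alpha_i\eta_i=kB^{-1}Le$, and denote the norm dual to $|\cdot|_Q$ by $|\cdot|_{Q^*}$. By (5.8),
$$|\eta|_Q^2\le B\eta\cdot\eta=k\,Le\cdot\eta\le k\,|Le|_{Q^*}|\eta|_Q .$$
We have $|Le-\hat w|\le C\ell$, $|\hat w|_{Q^*}=(k(1+J))^{-1/2}$ and $|\cdot|_{Q^*}\le k^{-1/2}|\cdot|$. Hence
$$|\eta|_Q\le\sqrt k\,\big((1+J)^{-1/2}+C\ell\big).$$
On the other hand,
$$|e|_Q\ge\sqrt{k(1+J)}\,(1-Ck\ell)\ge\sqrt k\,\big((1+J)^{1/2}-C\ell\big).$$
For large $A$ it follows that
$$|e-\eta|_Q\ge\sqrt k\,\Big(\frac{A\sqrt\ell}{\sqrt{1+A\sqrt\ell}}-C\ell\Big)\ge c\sqrt{Ak\ell}.$$
Consequently some index $j$ satisfies $|\alpha_j|\,|e_j-\eta_j|_Q\ge c\sqrt{Ak\ell}$. By (5.16),
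$$a_j|e_j-\eta_j|_Q^2\ge cAk\ell\,a_j\max(1,\hat\kappa_j^2/k^2)\ge cAk\ell\,a_m .$$
The last inequality is Lemma 5.1(a) if $\hat\kappa_j\ge\hat\kappa_m$, and Lemma 5.1(c) otherwise. Comparing with (5.17), we get
$$A\,a_m\le C(1+a_m).\tag{5.18}$$

It remains to bound $a_m$ from below. The first assertion of the lemma gives $\hat\kappa_1\ge c\delta$. Also
$$\hat\kappa_m\le C\delta e^{2A\sqrt{\ell_0}},\qquad c\le F(\hat\kappa)\le C .$$
So Lemma 5.1(d) applies with $\Lambda=Ce^{2A\sqrt{\ell_0}}$, once $\delta$ is small in terms of $A$. It gives $a_m\ge c$, with $c$ independent of $A$. Then (5.18) gives $A\le C$, which is false if $A$ was fixed large enough. ∎

### 5.3. Proofs of Theorem 3.3 and Theorem 3.5

*Proof of Theorem 3.3.* In case (i), Lemma 5.3 gives $\kappa_1\ge c$ on the maximal time interval. In case (ii), apply Lemmas 5.4 and 5.5 on $[0,t_1]$. Then $\delta$ is at least the smaller of $\delta_0$ and the corresponding infimum on $M_0$. This bound does not depend on $t_1$, so again $\kappa_1\ge c$.

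In both cases $F\le f$ and Lemma 5.1(b) now give $\kappa_n\le C$. Thus $u$ is bounded in $C^2$, and (5.2) is uniformly parabolic. Its right side is concave in $\nabla^2u$. Krylov's $C^{2,\alpha}$ estimate for such equations [Kr] and Schauder theory give uniform bounds for all derivatives. In particular, the flow exists for all time.

Since $u$ is nondecreasing and bounded, it converges, and by these bounds it converges smoothly. The limit is strictly convex. The speed $\partial_tu$ converges as well, and its limit is zero because $u$ is bounded. So the limit solves (1.1). ∎

*Proof of Theorem 3.5.* A solution of (1.1) is a stationary solution of (1.2) with $F=f\ge\min_{\mathcal C}f$. The infimum in Lemma 5.5 is attained at every time, so $\delta\ge\delta_0$ and $\kappa_1\ge c$. Lemma 5.1(b) then bounds $\kappa_n$. ∎

### 5.4. Proof of Theorem 3.8

Write $x=(x',t)\in\mathbb R^n\times\mathbb R$ and consider the convex hypersurface
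$$\Sigma=\{|x'|^2+t^4=1\}.$$
Put $W=(1-t^4+4t^6)^{1/2}$. On $\Sigma$ we have
$$s=\frac{1+t^4}W,\qquad\nu^{n+1}=\frac{2t^3}W .$$
The principal curvatures are $1/W$, with multiplicity $n-1$, and $(6t^2-2t^6)/W^3$. Thus $\Sigma$ is strictly convex except along the equator $t=0$. We construct $\psi$ so that $\Sigma$ solves $F=1/\psi$.

Let $\Phi=1/(s^2F)$ on $\Sigma$. Near the equator we use the odd analytic coordinate $\tau=t/s=t+O(t^5)$. Since $F^2=n(n-1)+O(t^4)$ and $s=1+O(t^4)$, the even functions $\Phi$ and $\tau\nu^{n+1}$ have expansions
$$\Phi=\Phi_0+\Phi_4\tau^4+O(\tau^6),\qquad\tau\nu^{n+1}=2\tau^4+O(\tau^6),$$
with $\Phi_0>0$.

Choose $C_0>0$ with $\Phi_4+2C_0>0$. Then $\Phi+C_0\tau\nu^{n+1}$ is an even analytic function of $\tau$ whose second derivative is positive for small $\tau\ne0$. Cutting off this second derivative, we obtain a smooth convex function $\Theta$ on $\mathbb R$ such that
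$$\Theta(\tau)\ge c_1(1+|\tau|)\quad\text{on }\mathbb R,\qquad\Theta(\tau)=\Phi+C_0\tau\nu^{n+1}\quad\text{near the equator of }\Sigma,$$
for some $c_1>0$.

Away from the equator the Gauss map is a diffeomorphism. So $\Phi=\tilde\Phi(\nu)$ there, with $\tilde\Phi$ smooth and positive on $\{\nu^{n+1}\ne0\}$.

Let $0\le\zeta\le1$ be a smooth function of $\nu^{n+1}$ that equals $1$ near $0$. Take its support so small that, on the support, $C_0|\nu^{n+1}|<c_1$ and the identity for $\Theta$ holds on $\Sigma$. Define
$$\psi(s,x,\nu)=s^2\Big[\zeta\,\Big(\Theta(t/s)-C_0\,\nu^{n+1}\,t/s\Big)+(1-\zeta)\,\tilde\Phi(\nu)\Big].$$
This function is smooth, positive, convex in $x$, and homogeneous of degree $2$ in $(s,x)$. On $\Sigma$ it equals $s^2\Phi=1/F$.

The function $F$ is monotone on $\bar\Gamma_+$. So the uniqueness argument of Corollary 3.6 applies to $\Sigma$ and any strictly convex solution $M$ enclosing the origin, and it gives $M=\Sigma$. This is impossible, because a principal curvature of $\Sigma$ vanishes on the equator. ∎
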